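\documentclass{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Xf}{\mathfrak{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\lin}{lin}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumii}{\textup{(\alph{enumii})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Expected Utility and Dual Utility Theories\\
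without Completeness and Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what remains of the integral representation theorems of the expected utility and dual utility theories for closed preorders satisfying only the independence axiom. On any uncountable noncompact Polish space of outcomes, all such preorders are represented by families of utility functions if and only if a medial limit exists. The expected multi-utility theorem on the real line is therefore independent of ZFC. For quantile functions in $\Lc_p$, the corresponding statement is true if $1<p<\infty$, false if $0<p<1$, and equivalent to the existence of a medial limit if $p\in\{0,1,\infty\}$. For total preorders we find the exact class of dual utility functions for every $p$.

\emph{AMS}: Primary: 91B16, 47N10. Secondary: 28E15, 03E35.
\end{abstract}

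\section{Introduction}

The expected utility theory \cite{vNM} and the dual utility theory \cite{Yaari} each turn an independence axiom into an integral formula. Dentcheva and Ruszczy\'nski \cite{DR} derived both formulas from the separation of convex sets. They represent a continuous total preorder on the probability measures on a Polish space by a utility function \cite[Thm.~3.5]{DR}. They also represent a monotonic total preorder on bounded quantile functions, continuous in the supremum norm, by a Choquet integral \cite[Thms.~4.6, 4.10]{DR}. We remove completeness and monotonicity from these theorems.

Partial results are known. Following Aumann \cite{Aumann}, Dubra, Maccheroni, and Ok \cite{DMO} represented incomplete preorders by families of continuous utility functions on a compact metric space, and asked about the real line. Evren \cite{Evren} showed that continuous utility functions do not suffice there. Other positive results restrict the lotteries or change the continuity axiom \cite{Evren,Leonetti,OkWeaver}, or use affine functionals that need not be integrals \cite{MMT}. In the dual theory, Maccheroni \cite{Maccheroni} dropped completeness for bounded prospects, under a continuity axiom based on convergence in distribution. The representations of nonmonotonic functionals in \cite{CMMM,WWW,WWW2} require bounded variation or uniform continuity.

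We allow every utility function for which the integral formula makes sense, and prove the following.
\begin{itemize}
\item On an uncountable noncompact Polish space, Borel utility functions do not suffice. Representation by general utility functions is always possible if and only if a medial limit exists. The same holds for the existence of one utility function respecting the preorder and its strict part (Theorem~\ref{t:eu}). These statements are thus undecidable in ZFC, the usual system of axioms of set theory.
\item For quantile functions in $\Lc_p$, we settle the corresponding question for all $0\le p\le\infty$ (Theorem~\ref{t:dual}). In the setting $p=\infty$ of \cite{DR}, the answer again depends exactly on the existence of a medial limit.
\item In that setting, either one of completeness and monotonicity can be dropped in ZFC (Theorems~\ref{t:total} and~\ref{t:dual-mono}). For total preorders, the dual utility functions that occur are precisely the bounded functions with countably many discontinuities.
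\end{itemize}

In \S\ref{s:num} we prove the separation principle common to both theories, and a converse to it. Probability measures are treated in \S\ref{s:eu} and quantile functions in \S\ref{s:dual}. In \S\ref{s:rv} we restate the results for random variables. The Appendix contains two lemmas on uniform convergence. All proofs are carried out in ZFC.

\section{Numerical Representation of Preorders}
\label{s:num}

\subsection{Preorders and Cones}
\label{s:cones}

Let the prospect space $\Xf$ be a convex subset of a vector space, with a metrizable topology in which convex combinations are continuous. A \emph{preorder} $\succeq$ is a reflexive and transitive relation, and $\succ$ is its strict part. The preorder is \emph{closed} if its graph $\{(x,y):x\succeq y\}$ is closed. We use one axiom for both theories.
\begin{description}
\item[\emph{Independence Axiom:}] For all $x,y,z\in\Xf$ and $\alpha\in(0,1)$,
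\[
x\succeq y\iff \alpha x+(1-\alpha)z\succeq \alpha y+(1-\alpha)z .
\]
\end{description}
A family $\mathcal U$ of real functionals \emph{represents} $\succeq$ if
\[
x\succeq y\iff U(x)\ge U(y)\ \text{ for all } U\in\mathcal U .
\]

For total preorders these assumptions agree with those of \cite{DR}. A total preorder is closed if and only if its upper and lower contour sets are closed. In that case, by the mixture space theorem \cite[Thm.~8.4]{Fishburn}, the axiom above and its version for strict preferences are each equivalent to representability by one affine functional $U$. This functional is continuous, because its range is an interval, so that the nontrivial sets $\{U\le c\}$ and $\{U\ge c\}$ are contour sets.

The next lemma is standard (see \cite{DMO,MMT}).
\begin{lemma}
\label{l:cone}
Suppose a preorder $\succeq$ satisfies the independence axiom. Then its graph is convex, the set $C=\{t(x-y):t\ge0,\ x\succeq y\}$ is a convex cone, and $x\succeq y$ if and only if $x-y\in C$.
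\end{lemma}
\begin{proof}
If $x\succeq y$ and $x'\succeq y'$, then $\alpha x+(1-\alpha)x'\succeq\alpha y+(1-\alpha)x'\succeq\alpha y+(1-\alpha)y'$. This gives both convexity statements. Suppose $x-y=t(x'-y')$ with $t>0$ and $x'\succeq y'$. For $\alpha=1/(1+t)$ we have $\alpha x+(1-\alpha)y'=\alpha y+(1-\alpha)x'\succeq\alpha y+(1-\alpha)y'$, whence $x\succeq y$.
\end{proof}

We call $C$ the \emph{cone of the preorder}. Conversely, every convex cone containing $0$ defines a preorder satisfying the independence axiom. To represent $\succeq$ by linear functionals, one must find for each $x-y\notin C$ a functional that is nonnegative on $C$ and negative at $x-y$.

\subsection{Separation by Measurable Functions}

For a Polish space $S$, let $\M(S)$ be the space of finite signed Borel measures, with the total variation norm $\|\cdot\|$. Its subsets $\M_+(S)$, $\Pc(S)$, and $\M_0(S)$ consist of nonnegative measures, probability measures, and measures of total mass zero. We write $\la u,\sigma\ra=\int u\,d\sigma$. The \emph{weak} topology is the one induced by bounded continuous functions. On $\M_+(S)$ it is Polish and is metrized by the bounded Lipschitz norm $\|\cdot\|_{\rm BL}\le\|\cdot\|$ \cite[Ch.~8]{Bogachev}.

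A \emph{utility function} on $S$ is a real function integrable with respect to the completion of every $\mu\in\Pc(S)$. Equivalently, it is bounded and universally measurable.

\begin{definition}
A \emph{medial limit} is a linear functional $\varLambda$ on $\ell_\infty$ such that $\liminf_j x_j\le\varLambda(x)\le\limsup_j x_j$ and, for every $\pi\in\Pc([-1,1]^{\N})$, the function $\varLambda$ is $\pi$-measurable and
\[
\int\varLambda(x)\,\pi(dx)=\varLambda\Big(\Big(\int x_j\,\pi(dx)\Big)_{j\in\N}\Big).
\]
\end{definition}

Medial limits exist under the continuum hypothesis, by a theorem of Mokobodzki \cite{Meyer}. Larson \cite{Larson} proved that if ZFC is consistent, then it is consistent with ZFC that none exists.

Let $\varLambda$ be a medial limit and let $u_j:S\to[-1,1]$ be utility functions. Passing to image measures under $z\mapsto(u_j(z))_j$, we see that $u(z)=\varLambda\big((u_j(z))_j\big)$ is a utility function and
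\begin{equation}
\label{e:medial}
\la u,\sigma\ra=\varLambda\big((\la u_j,\sigma\ra)_j\big),\qquad\sigma\in\M(S).
\end{equation}

\begin{theorem}
\label{t:sep}
Suppose a medial limit exists. Let $T$ be a convex set with a Polish topology, in which every compact subset lies in a compact convex subset. Let $\theta:T\to\M(S)$ be affine and weakly continuous, with $\|\theta(t)\|>\eps>0$ for all $t\in T$. Then a utility function $u:S\to[-1,1]$ exists such that $\la u,\theta(t)\ra\ge\eps$ for all $t\in T$.
\end{theorem}
\begin{proof}
Call $A\subset T$ \emph{good} if some utility function $u:S\to[-1,1]$ satisfies $\la u,\theta(t)\ra\ge\eps$ on $A$. Subsets of good sets are good. By \eqref{e:medial}, so is the union of an increasing sequence of good sets.

Suppose $A_0=T$ is not good, and fix a complete metric on $T$. For each $j$, countably many closed balls of radius $1/j$ cover $T$. Hence we can inductively intersect $A_{j-1}$ with the union of finitely many of them to obtain a closed set $A_j$ that is not good. By a diagonal argument, every sequence $t_j\in A_j$ has a subsequence converging to a point of $L=\bigcap_jA_j$. Thus $L$ is nonempty and compact, and every open set containing $L$ contains some $A_j$.

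Let $L'\supset L$ be compact and convex. The set $\theta(L')$ is weakly compact, convex, and disjoint from the weakly closed ball $\{\sigma:\|\sigma\|\le\eps\}$. By the Hahn--Banach theorem, a continuous $f:S\to[-1,1]$ exists with $\la f,\theta(t)\ra>\eps$ on $L'$. The set $\{t:\la f,\theta(t)\ra>\eps\}$ is open, good, and contains $L$. Therefore some $A_j$ is good, a contradiction.
\end{proof}

By Prohorov's theorem, any closed convex subset of a finite power of $\M_+(S)$ may serve as $T$.

\begin{remark}
Theorem~\ref{t:sep} is a variant of Mokobodzki's results on separating convex sets of measures \cite{Talagrand}, and its proof is Choquet's capacitability argument. Medial limits and capacitability are also combined in \cite{BCK}. The main new tool of this paper is the converse that follows.
\end{remark}

\subsection{A Criterion for the Existence of Medial Limits}

We identify subsets of $\N=\{1,2,\dots\}$ with their indicators in the Cantor space $2^{\N}$. For $\nu\in\Pc(2^{\N})$ put $\nu_j=\nu\{A:j\in A\}$. The sets
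\[
H_0^i=\{\nu:\nu_j\le\tfrac14\text{ for all }j\ge i\},\qquad
H_1^i=\{\nu:\nu_j\ge\tfrac34\text{ for all }j\ge i\}
\]
are convex, weakly compact, and increasing in $i$. Let $H_0$ and $H_1$ be their unions over $i$. A \emph{test} is a utility function $f$ on $2^{\N}$ such that
\[
c_0:=\sup_{\nu\in H_0}\la f,\nu\ra<\inf_{\nu\in H_1}\la f,\nu\ra=:c_1 .
\]

\begin{theorem}
\label{t:test}
No test is a Borel function. A test exists if and only if a medial limit exists.
\end{theorem}
\begin{proof}
Suppose a test $f$ is Borel. By the Baire property, $f$ varies by less than $c_1-c_0$ on a set $E$ that is comeager in some cylinder $\{A:A\cap\{1,\dots,n\}=A_0\}$. For $z\in\{1,2,3,4\}^{\N}$ and $r=1,\dots,4$, put
\[
B_r(z)=A_0\cup\{j>n:z_j=r\},\qquad B'_r(z)=A_0\cup\{j>n:z_j\ne r\}.
\]
These eight maps onto the cylinder are continuous and open, so the preimages of $E$ are comeager and have a common point $z$. The measures $\frac14\sum_r\delta_{B_r(z)}\in H_0$ and $\frac14\sum_r\delta_{B'_r(z)}\in H_1$ are both concentrated on $E$, a contradiction.

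The restriction of a medial limit to $2^{\N}$ is a test. Conversely, let $f$ be a test; we may assume $f\ge0$. For a bounded function $g$, let $\int^*g\,d\nu$ be the infimum of the integrals of its Borel majorants. This upper integral is monotonic and sublinear. For Borel maps $\phi$ and product measures, the definition and Fubini's theorem give
\begin{equation}
\label{e:upper}
\begin{gathered}
\int^*g\circ\phi\,d\nu\le\int^*g\,d(\nu\circ\phi^{-1}),\\
\int^*\!\int^*g(x,y)\,\nu'(dy)\,\nu(dx)\le\int^*g\,d(\nu\otimes\nu').
\end{gathered}
\end{equation}
In particular, $\int^*[g(x)+g'(y)]\,d(\nu\otimes\nu')\ge\int^*g\,d\nu+\int^*g'\,d\nu'$.

\smallskip\noindent\emph{Step 1: A finitely additive measure.}
Fix $c\in(c_0,c_1)$ and let $G=\{A:f(A)\le c\}$. This set contains $\emptyset$. No probability measure with finite support in $G$ belongs to $H_1$. Hence the convex hull of $G$ in $\ell_\infty$ is disjoint from the open convex set $O=\{y:\liminf_jy_j>3/4\}$. Take a nonzero continuous linear functional $\ell$ with $\sup_G\ell\le\inf_O\ell$. The set $O$ is stable under adding nonnegative sequences and finitely supported sequences. Thus $\ell$ is positive and vanishes on finite sets. After normalization, $\ell$ is a finitely additive probability on $\N$, and $\ell\le3/4$ on $G$. For $\nu\in H_0$, Markov's inequality gives $\nu(G)\ge1-c_0/c$, and so
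\begin{equation}
\label{e:gap}
\int^*\ell(A)\,\nu(dA)\le1-\tfrac14(1-c_0/c)<1 .
\end{equation}

\smallskip\noindent\emph{Step 2: Removing the mass that small random sets can carry.}
For $\eta>0$ let $N_\eta=\{\nu:\nu_j\le\eta\text{ for all }j\}$. For $B\subset\N$ define
\[
d_\eta(B)=\sup_{\nu\in N_\eta}\int^*\ell(A\cap B)\,\nu(dA),\qquad
d(B)=\lim_{\eta\downarrow0}d_\eta(B).
\]
The set function $d_\eta$ is subadditive. Let $B,B'$ be disjoint, and let $A,A'$ be independent random sets with laws in $N_\eta$. The law of $(A\cap B)\cup(A'\cap B')$ is in $N_\eta$, so \eqref{e:upper} yields $d_\eta(B\cup B')\ge d_\eta(B)+d_\eta(B')$. Consequently, $d_\eta$ and $d$ are finitely additive, and $0\le d\le d_\eta\le\ell$. By \eqref{e:gap}, $d(\N)<1$.

Given $\eps>0$, choose $\nu'\in N_\eta$ with $\int^*\ell\,d\nu'\ge d_\eta(\N)-\eps$. For every $A\subset\N$,
\[
\int^*\ell(A'\setminus A)\,\nu'(dA')\ge d_\eta(\N)-\eps-d_\eta(A)=d_\eta(\N\setminus A)-\eps\ge d(\N\setminus A)-\eps .
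\]
If $\nu\in N_\eta$, then the law of $A\cup A'$ under $\nu\otimes\nu'$ is in $N_{2\eta}$. Using \eqref{e:upper}, we get
\[
d_{2\eta}(\N)\ge\int^*\big[\ell(A)+d(\N\setminus A)\big]\,\nu(dA)-\eps
=\int^*(\ell-d)(A)\,\nu(dA)+d(\N)-\eps .
\]
Thus $\varLambda=(\ell-d)/(1-d(\N))$ is a finitely additive probability that vanishes on finite sets and satisfies
\[
\omega(\eta):=\sup_{\nu\in N_\eta}\int^*\varLambda(A)\,\nu(dA)\le\frac{d_{2\eta}(\N)-d(\N)}{1-d(\N)}\to0\quad\text{as }\eta\downarrow0 .
\]

\smallskip\noindent\emph{Step 3: The law of large numbers.}
We regard $\varLambda$ as a functional on $\ell_\infty$; it lies between $\liminf$ and $\limsup$. Let $\pi\in\Pc([-1,1]^{\N})$ have the coordinatewise mean $y$. Let $\bar x$ be the average of $n$ independent samples from $\pi$, and let $A=\{j:|\bar x_j-y_j|>\eps\}$. By Chebyshev's inequality, the law of $A$ is in $N_{1/(n\eps^2)}$. Moreover, $|\varLambda(\bar x)-\varLambda(y)|\le\eps+2\varLambda(A)$. For both choices of the sign, \eqref{e:upper} gives
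\[
\int^*\pm\varLambda\,d\pi\le\int^*\pm\varLambda(\bar x)\,d\pi^{\otimes n}\le\pm\varLambda(y)+\eps+2\omega\big(1/(n\eps^2)\big).
\]
Let $n\to\infty$ and then $\eps\downarrow0$. The upper and lower integrals of $\varLambda$ both equal $\varLambda(y)$. Hence $\varLambda$ is $\pi$-measurable with integral $\varLambda(y)$, as required.
\end{proof}

\begin{remark}
The category argument is in the spirit of Blackwell \cite{Blackwell}. The splitting of $\ell$ was suggested by the band structure of medial functionals \cite[\S538]{Fremlin}. We have not found the construction of a medial limit from a single test in the literature.
\end{remark}

\section{Expected Utility Theory}
\label{s:eu}

\subsection{Closed Preorders on Distributions}

In this section $\Xf=\Pc(S)$, with the weak topology. A utility function $u$ is identified with the functional $\la u,\cdot\ra$.

\begin{lemma}
\label{l:dist}
Suppose a closed preorder on $\Pc(S)$ satisfies the independence axiom and has the cone $C$. Then the set
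\[
R(C)=\{(\mu,\nu)\in\M_+(S)^2:\mu-\nu\in C\}
\]
is weakly closed. Every point of $\M_+(S)^2\setminus R(C)$ has a closed convex neighborhood $V$ such that, for some $\eps>0$,
\[
\|\sigma-(\mu-\nu)\|>\eps\qquad\text{for all }\sigma\in C,\ (\mu,\nu)\in V.
\]
In particular, $C$ is closed in norm.
\end{lemma}
\begin{proof}
The two measures of a pair in $R(C)$ have equal masses. Along a convergent sequence of such pairs, the masses either tend to zero, or the pairs can eventually be normalized to a convergent sequence in the graph. Hence $R(C)$ is closed.

Use the metric of $\|\cdot\|_{\rm BL}$ in each coordinate, and take the maximum. Choose $\eps$ so that the closed ball of radius $2\eps$ about the given point misses $R(C)$, and let $V$ be the closed ball of radius $\eps$. If $\tau=\sigma-(\mu-\nu)$ had norm at most $\eps$, the pair $(\mu+\tau^+,\nu+\tau^-)\in R(C)$ would lie in the larger ball.
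\end{proof}

\begin{remark}
For incomplete preorders, closed contour sets cannot replace the closed graph, even when $S$ is compact. On $S=[-1,1]$, let $\mu\succeq\nu$ mean that $\mu-\nu$ is purely atomic and changes sign under the reflection $z\mapsto-z$. This is an equivalence relation satisfying the independence axiom. If $\mu\succeq\nu$, then $|(\mu-\nu)\{z\}|\le\nu\{z,-z\}$ for all $z$. Thus the contour sets are norm compact, and hence weakly closed. All members of a representing family would be even. They would not distinguish the uniform distributions on $[-1,0]$ and $[0,1]$, which are incomparable. This answers in the negative a question of \cite{DMO} recorded as open in \cite[\S2.1]{MMT}.
\end{remark}

\subsection{Preorders that Encode a Test}

Let $K$ be a compact metric space. A \emph{system} on $K$ is a family of nonempty, convex, weakly compact sets $X_{ni}\subset\Pc(K)-\Pc(K)$, $n,i\in\N$, with two properties:
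\begin{description}
\item[\textup{(S1)}] $\|\sum c_{ni}\xi_{ni}\|\ge\frac12\sum c_{ni}$ for all $\xi_{ni}\in X_{ni}$ and all summable $c_{ni}\ge0$;
\item[\textup{(S2)}] $\sup\{|\la g,\xi\ra|:\xi\in\bigcup_iX_{ni}\}\to0$ as $n\to\infty$, for every continuous $g$ on $K$.
\end{description}
We say that a utility function $u$ \emph{detects} the system if $\inf\{\la u,\xi\ra:\xi\in\bigcup_iX_{ni}\}>0$ for some $n$. Two systems will be used.

\smallskip\noindent\emph{The sequence system.}
Let the distinct points $y_{ni}\ne y$ enumerate a sequence converging to $y$, and let $X_{ni}=\{\delta_{y_{ni}}-\delta_y\}$. Properties (S1) and (S2) are clear, and no continuous function detects this system.

\smallskip\noindent\emph{The Cantor system.}
In a Cantor set $K$ choose disjoint copies $K_n$ of $2^{\N}$ with diameters tending to zero. Let $X_{ni}$ be the copy of $H_1^i-H_0^i$ on $K_n$. Uniform continuity gives (S2). The $j$th coordinate function on $K_n$ has integral at least $1/2$ against $\xi_{ni}$ if $j\ge i$. Letting $j\to\infty$ gives $\|\sum_ic_{ni}\xi_{ni}\|\ge\frac12\sum_ic_{ni}$, and summation over $n$ gives (S1). If $u$ detects this system, then its restriction to some $K_n$ is a test.

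\smallskip
Given a system, let $\Ac$ be the set of pairs $(a,\tau)$ such that
\[
a_{ni}\ge0,\qquad\sum na_{ni}<\infty,\qquad\tau=\sum na_{ni}\xi_{ni}\ \text{ for some }\xi_{ni}\in X_{ni}.
\]
Since the sets $X_{ni}$ are convex, $\Ac$ is a convex cone.

\begin{lemma}
\label{l:compact}
Suppose $(a^k,\tau^k)\in\Ac$, $\sup_k\|\tau^k\|<\infty$, and
\begin{equation}
\label{e:tight}
\lim_{N\to\infty}\sup_k\sum_{i>N}a^k_{ni}=0\qquad\text{for every }n.
\end{equation}
Then $(a,\tau)\in\Ac$ exists such that, along a subsequence, $a^k\to a$ in $\ell_1$ and $\tau^k\to\tau$ weakly.
\end{lemma}
\begin{proof}
By (S1), $\sum na^k_{ni}\le M$ for some constant $M$. Pass to a subsequence along which $a^k_{ni}\to a_{ni}$ and $\xi^k_{ni}\to\xi_{ni}\in X_{ni}$ weakly, for all $n,i$. By Fatou's lemma, $\sum na_{ni}\le M$. Put $\tau=\sum na_{ni}\xi_{ni}$, and let $g$ be continuous. The terms with $n>N$ contribute at most $M/N$ to $\sum a^k_{ni}$. By (S2), their contribution to $\la g,\tau^k\ra$ also tends to zero as $N\to\infty$, uniformly in $k$. For each of the finitely many remaining $n$, the terms with large $i$ are uniformly negligible by \eqref{e:tight}. We may therefore pass to the limit term by term.
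\end{proof}

\begin{lemma}
\label{l:encode}
Suppose the Polish space $S$ is not compact, and a system on a compact set $K\subset S$ is given. Then a convex cone $C\subset\M_0(S)$ and a measure $\sigma_0$ exist such that:
\begin{enumerate}
\item $R(C)$ is weakly closed;
\item $-\sigma_0\in C$ and $\sigma_0\notin C$;
\item every utility function that is nonnegative on $C$ and negative at $\sigma_0$ detects the system.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose distinct points $z',z'',z_{ni}\in S\setminus K$ that form a set without accumulation points in $S$. Put $\sigma_0=\delta_{z'}-\delta_{z''}$. Let $C$ consist of all measures
\[
\sigma=c\sigma_0+\tau+\sum_{n,i}\frac{a_{ni}}{n}\big(\delta_{z_{ni}}-\delta_{z''}\big),\qquad(a,\tau)\in\Ac,\quad c\le\sum_{n,i}a_{ni}.
\]
This is a convex cone. The measure $\sigma$ determines the parameters: $c=\sigma\{z'\}$, $a_{ni}=n\sigma\{z_{ni}\}$, and $\tau$ is the restriction of $\sigma$ to $K$. This gives (ii).

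Suppose $(\mu_k,\nu_k)\in R(C)$ converge weakly to $(\mu,\nu)$, and let $c^k,a^k,\tau^k$ be the parameters of $\mu_k-\nu_k$. The measures $|\mu_k-\nu_k|\le\mu_k+\nu_k$ are bounded and uniformly tight. Hence $c^k$ and $\|\tau^k\|$ are bounded. A compact set contains only finitely many points $z_{ni}$, so \eqref{e:tight} holds. By Lemma~\ref{l:compact}, the parameters converge along a subsequence, and $\mu-\nu\in C$. This proves (i).

Finally, for $u$ as in (iii) and $\xi\in X_{ni}$, we have
\[
n\la u,\xi\ra\ge-\la u,\sigma_0\ra-\frac2n\sup|u| .
\]
The right-hand side does not depend on $i$ and $\xi$, and it is positive for large $n$.
\end{proof}

\subsection{Integral Representation}

An \emph{Aumann utility} for $\succeq$ is a utility function $u$ such that $\mu\succeq\nu$ implies $\la u,\mu\ra\ge\la u,\nu\ra$, with strict inequality if $\mu\succ\nu$. We can now state the main result on expected utility.

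\begin{theorem}
\label{t:eu}
Let $S$ be a Polish space, and consider the closed preorders on $\Pc(S)$ that satisfy the independence axiom.
\begin{enumerate}
\item All of them are represented by families of continuous utility functions if and only if $S$ is compact or discrete.
\item All of them are represented by families of Borel utility functions if and only if $S$ is compact or countable.
\item If $S$ is neither compact nor countable, the following statements are equivalent:
\begin{enumerate}
\item a medial limit exists;
\item each of these preorders is represented by a countable family of utility functions;
\item each of these preorders is represented by a family of utility functions;
\item each of these preorders has an Aumann utility.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
For compact $S$, representation by continuous functions is the theorem of \cite{DMO}. For countable $S$, the cone is norm closed in $\M(S)=\ell_1(S)$ by Lemma~\ref{l:dist}, so the Hahn--Banach theorem gives a representation by bounded functions. They are Borel, and they are continuous if $S$ is discrete.

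If $S$ is not compact, a cone $C$ from Lemma~\ref{l:encode} defines a closed preorder satisfying the independence axiom. Its cone is $C$, because every element of $\M_0(S)$ is a positive multiple of a difference of probability measures. Every Aumann utility, and some member of every representing family, is nonnegative on $C$ and negative at $\sigma_0$. It therefore detects the system. If $S$ is not discrete, we use the sequence system and obtain (i). If $S$ is uncountable, it contains a Cantor set, and we use the Cantor system. Theorem~\ref{t:test} then gives (ii), and shows that each of (c) and (d) implies (a).

Assume (a). For a pair of probability measures outside the graph, take $V$ and $\eps$ from Lemma~\ref{l:dist}. Apply Theorem~\ref{t:sep} with $T=R(C)\times V$ and $\theta(\mu',\nu',\mu,\nu)=(\mu'-\nu')-(\mu-\nu)$. We obtain a utility function $u$ with $|u|\le1$ and
\[
\la u,\sigma\ra-\la u,\mu-\nu\ra\ge\eps\qquad\text{for all }\sigma\in C,\ (\mu,\nu)\in V .
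\]
As $C$ is a cone, $u$ is nonnegative on $C$, and $\la u,\mu\ra<\la u,\nu\ra$ on $V$. Countably many such neighborhoods cover the complement of the graph in the separable metrizable space $\Pc(S)^2$. The corresponding functions $u_j$ prove (b), and hence (c). The function $\sum_j2^{-j}u_j$ is an Aumann utility, which proves (d).
\end{proof}

Together with \cite{Meyer,Larson}, this yields the following conclusion.
\begin{corollary}
If ZFC is consistent, then statements \textup{(b)}, \textup{(c)}, and \textup{(d)} for $S=\R$ can be neither proved nor refuted in ZFC.
\end{corollary}

\begin{remark}
The new assertions are (iii) and the ``only if'' part of (ii). The rest completes the picture: counterexamples for continuous utility functions go back to \cite{Evren}, and countable sets of outcomes are studied in \cite{Evren,Leonetti}.
\end{remark}

\subsection{Monotonicity}

On the real line, monotonicity removes the need for a medial limit.
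\begin{theorem}
Suppose a closed preorder on $\Pc(\R)$ satisfies the independence axiom, and $\delta_z\succeq\delta_v$ whenever $z\ge v$. Then it is represented by a family of bounded nondecreasing functions.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:dist}, the preorder is represented by the norm continuous linear functionals $U$ that are nonnegative on its cone. For such $U$, the function $u(z)=U(\delta_z)$ is bounded and nondecreasing. The graph is closed and convex, so $\delta_b\succeq\mu\succeq\delta_a$ if $\mu$ is concentrated on $[a,b]$. Split an atomless $\mu\in\Pc(\R)$ with compact support into $n$ consecutive pieces of mass $1/n$. Both $U(\mu)$ and $\la u,\mu\ra$ lie between the corresponding lower and upper sums of $u$, which differ by at most $2\sup|u|/n$. Thus $U(\mu)=\la u,\mu\ra$. These measures and the point masses span a norm dense subspace of $\M(\R)$, so $U=\la u,\cdot\ra$.
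\end{proof}

\section{Dual Utility Theory}
\label{s:dual}

\subsection{Prospect Spaces of Quantile Functions}

For $0\le p\le\infty$, let $\Q_p$ be the cone of nondecreasing left-continuous functions in $\Lc_p(0,1)$, with the topology of $\Lc_p$. It is closed in $\Lc_p$, and $\lin(\Q_p)=\Q_p-\Q_p$. The space $\Q_0$ consists of all quantile functions, with convergence in measure. The space $\Q_\infty$, with the supremum norm, is the space $\Q_{\rm b}$ of \cite{DR}. On $\Q_p$, the axiom of \S\ref{s:cones} is called the \emph{dual independence axiom}.

Each $\varPhi\in\Q_0$ defines a locally finite measure $d\varPhi$ on $(0,1)$ by $d\varPhi([s,t))=\varPhi(t)-\varPhi(s)$. Put $w_0(t)=\min\{1,\max\{0,2t-\frac12\}\}$ and
\[
e(\varPhi)=2\int_{1/4}^{3/4}\varPhi(s)\,ds,\qquad\chi_t=w_0(t)-\1_{(0,t]}\quad(0<t<1).
\]
Then $e(\chi_t)=0$, $d\chi_t=\delta_t$, and $|\chi_t|\le1$. Moreover, $\chi_t=-\1_{(0,t]}$ for $t\le1/4$, and $\chi_t=\1_{(t,1)}$ for $t\ge3/4$. The formula
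\begin{equation}
\label{e:coord}
\varPhi(s)=e(\varPhi)+\int_{(0,1)}\chi_t(s)\,d\varPhi(t)
\end{equation}
identifies $\Q_0$ with the set of pairs consisting of a number and a locally finite nonnegative measure. If $\varPhi_k\to\varPhi$ in $\Q_0$, then the functions converge at the continuity points of $\varPhi$ and are uniformly bounded on compact subsets of $(0,1)$. Hence $e(\varPhi_k)\to e(\varPhi)$, and $d\varPhi_k\to d\varPhi$ \emph{vaguely}, that is, against continuous functions with compact support in $(0,1)$.

For $w:[0,1]\to\R$, always with $w(0)=0$, we put $h_w=w(1)w_0-w$ and
\begin{equation}
\label{e:Uw}
U_w(\varPhi)=w(1)e(\varPhi)+\int_{(0,1)}h_w\,d\varPhi .
\end{equation}
The number $w(1)$ and the function $h_w$ on $(0,1)$ can be prescribed arbitrarily. Let $F$ be the distribution function corresponding to $\varPhi$. It maps the Lebesgue measure on $\{0<F<1\}$ to $d\varPhi$. Therefore \eqref{e:Uw} is the Choquet integral
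\[
U_w(\varPhi)=-\int_{-\infty}^0w(F(z))\,dz+\int_0^\infty\big[w(1)-w(F(z))\big]\,dz,
\]
which appears in \cite[Thm.~4.10]{DR} with nondecreasing $w$ and $w(1)=1$.

\begin{definition}
We call $w$ a \emph{dual utility function on $\Q_p$} if $h_w$ is integrable with respect to the completion of $d\varPhi$ for every $\varPhi\in\Q_p$.
\end{definition}

Such a function is identified with the linear functional $U_w$ on $\lin(\Q_p)$. Note that $w(t)=U_w(\1_{(0,t]})$.

\subsection{Integral Representation of Total Preorders}

For $k\in\N$, let $E_k=\{t\in(0,1):\min(t,1-t)\le2^{-k}\}$, $I_k=E_k\setminus E_{k+1}$, and $b_k=\sup_{E_k}|h_w|$. For $k\ge2$, the number $b_k$ is the supremum of $|w(t)|$ and $|w(1)-w(1-t)|$ over $t\le2^{-k}$. We define classes $\W_p$ as follows.
\begin{itemize}
\item $\W_0$ consists of the continuous $w$ that are constant near $0$ and near $1$.
\item For $0<p<\infty$, $\W_p$ consists of the continuous $w$ with $(2^{k/p}b_k)_k\in\ell_q$. Here $q=p/(p-1)$ if $p>1$, and $q=\infty$ if $p\le1$.
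\item $\W_\infty$ consists of the bounded $w$ with at most countably many discontinuities.
\end{itemize}

\begin{lemma}
\label{l:cont}
Let $0\le p\le\infty$. The linear functionals on $\lin(\Q_p)$ that are continuous on $\Q_p$ are exactly the functionals $U_w$ with $w\in\W_p$.
\end{lemma}
\begin{proof}
Let $w\in\W_p$. For $p=0$, the continuity of $U_w$ follows from vague convergence. For $p=\infty$, extend $h_w$ by zero to $\R$ and apply Lemma~\ref{l:RD}(i) of the Appendix, with $D$ the set of its discontinuities.

Let $0<p<\infty$. We have $d\varPhi(I_k)\le\varPhi(1-t)-\varPhi(t)$ for $2^{-k-2}<t<2^{-k-1}$, and so
\begin{equation}
\label{e:tail}
\sum_{k\ge n}2^{-k}\big[d\varPhi(I_k)\big]^p\le r_n(\varPhi):=4\int_0^{2^{-n-1}}\big[\varPhi(1-t)-\varPhi(t)\big]^p\,dt .
\end{equation}
By uniform integrability, $r_n\to0$ uniformly on every convergent sequence in $\Q_p$. H\"older's inequality, or the inclusion $\ell_p\subset\ell_1$ if $p\le1$, gives
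\[
\int_{E_n}|h_w|\,d\varPhi\le\big\|(2^{k/p}b_k)_k\big\|_q\;r_n(\varPhi)^{1/p}.
\]
Together with vague convergence, this shows that $U_w$ is finite and continuous on $\Q_p$.

Conversely, let $U$ be linear, and continuous on $\Q_p$. Define $w$ by $w(1)=U(1)$ and $h_w(t)=U(\chi_t)$. By \eqref{e:coord}, $U=U_w$ on the step functions in $\Q_p$. They are dense, as one sees by truncating $\varPhi$ and rounding it up to multiples of $1/n$. It is thus enough to prove $w\in\W_p$. For $p<\infty$ the map $t\mapsto\chi_t$ is continuous, so $h_w$ is continuous on $(0,1)$. For $p>0$, continuity at zero and homogeneity give $|U(\varPhi)|\le M\|\varPhi\|_p$ on $\Q_p$, for some $M$.

\smallskip\noindent\emph{Case 1: $p=0$.}
If $t_k\in E_k$ and $h_w(t_k)\ne0$ for all $k$, then $\chi_{t_k}/|h_w(t_k)|\to0$ in measure, while $|U|=1$ on this sequence. Hence $b_k=0$ for large $k$.

\smallskip\noindent\emph{Case 2: $0<p<\infty$.}
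For $t\in E_k$ we have $|\chi_t|\le\1_{E_k}$. Thus $b_k\le M2^{(1-k)/p}$. This gives the continuity of $w$ at $0$ and $1$, and settles the case $p\le1$. For $p>1$, choose $t_k\in E_k$ with $|h_w(t_k)|\ge b_k/2$. Let $x\ge0$ be a finitely supported sequence. Split $\sum_kx_k2^{k/p}\chi_{t_k}$ into two sums according to the sign of $h_w(t_k)$, and apply $U$ to each. Since $I_j$ has length $2^{-j}$, we obtain
\begin{align*}
\sum_kx_k2^{k/p}b_k&\le4M\Big\|\sum_kx_k2^{k/p}\1_{E_k}\Big\|_p\\
&=4M\Big[\sum_j\Big(\sum_{k\le j}2^{(k-j)/p}x_k\Big)^p\Big]^{1/p}\le\frac{4M\|x\|_p}{1-2^{-1/p}},
\end{align*}
by Young's convolution inequality. Hence $(2^{k/p}b_k)_k\in\ell_q$.

\smallskip\noindent\emph{Case 3: $p=\infty$.}
Here $|h_w|\le M$. Suppose $h_w$ has uncountably many discontinuities. For some $\eps>0$, the relatively closed set of points of $(0,1)$ at which its oscillation is at least $\eps$ is then uncountable. This set carries an atomless probability measure $\lambda$. Split $(0,1)$ into $n$ intervals of $\lambda$-measure $1/n$. The interior of the $i$th interval meets that set, and so contains points $s_i,t_i$ with $h_w(s_i)-h_w(t_i)\ge\eps/2$. Both $\frac1n\sum_i\chi_{s_i}$ and $\frac1n\sum_i\chi_{t_i}$ are within $2/n$ of $\int\chi_t\,\lambda(dt)$ in the supremum norm. Their values under $U$ differ by at least $\eps/2$, which contradicts continuity.
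\end{proof}

\begin{theorem}
\label{t:total}
Let $0\le p\le\infty$. A total preorder on $\Q_p$ is closed and satisfies the dual independence axiom if and only if it is represented by $U_w$ for some $w\in\W_p$.
\end{theorem}
\begin{proof}
By \S\ref{s:cones}, the two conditions hold if and only if the preorder has a continuous affine representation $U$. The functional $U-U(0)$ extends linearly to $\lin(\Q_p)$, and Lemma~\ref{l:cont} applies.
\end{proof}

\begin{remark}
For $p=\infty$ and monotonic preorders, $w$ is nondecreasing, and we recover the representation of \cite[Thm.~4.10]{DR}. The proof in \cite{DR} extends $U$ continuously to a Banach space of bounded functions. The norm of $U_w$ on step functions is the total variation of $w$, so that extension exists only if $w$ has bounded variation. The function $w(t)=t\sin(1/t)$ in $\W_\infty$ shows that this may fail without monotonicity.
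\end{remark}

\subsection{Integral Representation of Incomplete Preorders}

For $p\in\{0,1,\infty\}$ we pass from quantile functions to finite measures on $S=(0,1)\cup\{2\}$. For $n\ge4$ and $\varGamma\in\lin(\Q_p)$, put
\[
J_n\varGamma=e(\varGamma)\delta_2+\kappa_n\,d\varGamma .
\]
The weight is $\kappa_n=1$ if $p=\infty$, and $\kappa_n(t)=\|\chi_t\|_1$ if $p=1$; in these two cases we may omit the index $n$. If $p=0$, then $\kappa_n\ge0$ is continuous, has compact support in $(0,1)$, and equals $1$ on $[1/n,1-1/n]$. By Lemma~\ref{l:cont}, $J_n:\Q_p\to\M(S)$ is well defined and weakly continuous. For every utility function $u$ on $S$, the functional $\la u,J_n\,\cdot\,\ra$ is given by a dual utility function on $\Q_p$. By \eqref{e:coord},
\begin{equation}
\label{e:Jbound}
\|\varPhi\|_p\le\|J_n\varPhi\|\quad(p=1,\infty),\qquad
\sup_{[1/n,1-1/n]}|\varPhi|\le\|J_n\varPhi\|\quad(p=0).
\end{equation}

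\begin{lemma}
\label{l:dist-dual}
Let $p\in\{0,1,\infty\}$. Suppose a closed preorder on $\Q_p$ satisfies the dual independence axiom and has the cone $C$. For every $\varGamma_0\in\lin(\Q_p)\setminus C$, an $n$ exists such that $\|J_n(\varGamma-\varGamma_0)\|>1/n$ for all $\varGamma\in C$.
\end{lemma}
\begin{proof}
Otherwise, choose $\varGamma_n\in C$ with $\|J_n(\varGamma_n-\varGamma_0)\|\le1/n$. Insert the positive and negative parts of $e(\varGamma_n-\varGamma_0)$ and $d(\varGamma_n-\varGamma_0)$ into \eqref{e:coord}. This gives $\varGamma_n-\varGamma_0=\varPhi_n-\varPsi_n$ with $\|J_n\varPhi_n\|+\|J_n\varPsi_n\|\le1/n$. By \eqref{e:Jbound}, $\varPhi_n,\varPsi_n\to0$ in $\Q_p$. Write $\varGamma_0=\varPhi_0-\varPsi_0$ with $\varPhi_0,\varPsi_0\in\Q_p$. Then $\varPhi_0+\varPhi_n\succeq\varPsi_0+\varPsi_n$, and in the limit $\varPhi_0\succeq\varPsi_0$, a contradiction.
\end{proof}

The following theorem is the main result on dual utility.

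\begin{theorem}
\label{t:dual}
Consider the statement that every closed preorder on $\Q_p$ satisfying the dual independence axiom is represented by a family of dual utility functions.
\begin{enumerate}
\item If $1<p<\infty$, it is true, and the family can be chosen in $\W_p$.
\item If $0<p<1$, it is false.
\item If $p\in\{0,1,\infty\}$, it is true if and only if a medial limit exists. It is false if the dual utility functions are required to be Borel.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The set $B=\{\varPhi\in\Q_p:\|\varPhi\|_p\le1\}$ is compact in the weak topology of $\Lc_p$. So is $\varDelta=B-B$, which is the closed unit ball of a norm on $\lin(\Q_p)$. The Dixmier--Ng theorem \cite{Ng} concerns a normed space whose closed unit ball is compact in a Hausdorff locally convex topology. It states that this space is the dual of the Banach space $Y$ of linear functionals whose restrictions to the ball are continuous in that topology. Thus $\lin(\Q_p)=Y^*$.

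The graph of the preorder is closed and convex, and hence weakly closed in $\Lc_p^2$. For $r>0$, its cone $C$ satisfies
\[
C\cap r\varDelta=\{\varPhi-\varPsi:\varPhi,\varPsi\in rB,\ \varPhi\succeq\varPsi\}.
\]
This set is weakly compact in $\Lc_p$, and therefore weakly$^*$ compact in $Y^*$. By the Krein--\v Smulian theorem, $C$ is weakly$^*$ closed. Consequently, the elements of $Y$ that are nonnegative on $C$ represent the preorder. They are continuous on $\Q_p$, because a convergent sequence lies in some $rB$. Lemma~\ref{l:cont} completes the proof of (i).

\smallskip
(ii) For $k\ge2$ let $t_k=3\cdot2^{-k-2}$. Choose continuous functions $g_k$ vanishing outside $(2^{-k-1},2^{-k})$, with $0\le g_k\le g_k(t_k)=2^{-k/p}$. By \eqref{e:tail} and vague convergence, $y(\varPhi)=(\int g_k\,d\varPhi)_{k\ge2}$ is a continuous map from $\Q_p$ to $\ell_p$. For nonnegative $x\in\ell_p$ put $\varPhi_x=\sum_kx_k2^{k/p}\chi_{t_k}$. Then $\|\varPhi_x\|_p^p\le\sum_kx_k^p$ and $y(\varPhi_x)=x$. For a dual utility function $w$ we have $U_w(\varPhi_x)=\sum_ku_kx_k$, where $u_k=2^{k/p}h_w(t_k)$. The series converges absolutely for every such $x$, so $(u_k)$ is bounded.

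Let $v_0$ be the unit vector at $k=2$. Let $v_n=n^{-1/p}\1_{B_n}$, where the sets $B_n\subset\{3,4,\dots\}$ are disjoint and $B_n$ has $n$ elements. Then $\|v_n\|_p=1$, while $\|v_n\|_1\to0$. The map $a\mapsto\sum_{n\ge1}a_n(v_0+v_n)$ is an isomorphism of $\ell_p$ onto a closed subspace $N\subset\ell_p$, and $v_0\notin N$. Define $\varPhi\succeq\varPsi$ by $y(\varPhi)-y(\varPsi)\in N$. This is a closed equivalence relation satisfying the dual independence axiom. Every member of a representing family satisfies $U_w(\varPhi_{v_0+v_n})=0$. Letting $n\to\infty$, we get $U_w(\varPhi_{v_0})=0$, although $\varPhi_{v_0}$ and $0$ are incomparable.

\smallskip
(iii) \emph{Sufficiency.} Suppose a medial limit exists. Let $C$ be the cone of the preorder, and let $\varGamma_0\in\lin(\Q_p)\setminus C$. Take $J=J_n$ and $\eps=1/n$ from Lemma~\ref{l:dist-dual}. It suffices to find a utility function $u$ on $S$ such that
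\begin{equation}
\label{e:goal}
\la u,J\varGamma-J\varGamma_0\ra\ge\eps\qquad\text{for all }\varGamma\in C .
\end{equation}
Indeed, $\la u,J\,\cdot\,\ra$ is then nonnegative on $C$ and negative at $\varGamma_0$.

For $p\in\{0,1\}$, apply Theorem~\ref{t:sep} to the graph $T\subset\Q_p^2$ and to $\theta(\varPhi,\varPsi)=J(\varPhi-\varPsi-\varGamma_0)$. The graph is Polish, and its compact subsets have compact closed convex hulls. For $p=1$ this is Mazur's theorem. For $p=0$ it follows from Helly's selection theorem, because compact subsets of $\Q_0$ are pointwise bounded.

The space $\Q_\infty$ is not separable, so we first change the topology. We use the metric $\rho$ and the Polish spaces $\R_D$ of the Appendix. The map $J$ is a bijection from $\{\varPhi\in\Q_\infty:e(\varPhi)\ge0\}$ onto $\M_+(S)$, and $\|\varPhi-\varPsi\|_\infty\le2\rho(J\varPhi,J\varPsi)$. Since $\M_+(S)$ is $\rho$-closed in $\M_+(\R)$, the convex set
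\[
R=\{(\mu,\nu)\in\M_+(S)^2:\mu-\nu\in J(C)\}
\]
is $\rho$-closed in $\M_+(\R)^2$. Put $\theta(\mu,\nu)=\mu-\nu-J\varGamma_0$, so that $\|\theta\|>\eps$ on $R$. For countable $D\subset\R$, let $T_D$ be the weak closure of $R$ in $\M_+(\R_D)^2$, and let
\[
Z_D=\{z\in T_D:\|\theta(z)\|\le\eps\}.
\]
These sets are convex and decrease as $D$ grows. They are weakly closed in $\M_+(\R_D)^2$, and hence $\rho$-closed by Lemma~\ref{l:RD}(i).

Suppose all $Z_D$ are nonempty. By Lemma~\ref{l:C}, they have a common point $(\mu,\nu)$. Take $D$ containing all atoms of $\mu$ and $\nu$. By Lemma~\ref{l:RD}(ii), $(\mu,\nu)$ is a $\rho$-limit of elements of $R$. It thus lies in $R$, which contradicts $\|\theta(\mu,\nu)\|\le\eps$. Hence some $Z_D$ is empty, and Theorem~\ref{t:sep} applies to $\theta:T_D\to\M(\R_D)$. The spaces $\R_D$ and $\R$ have the same Borel sets. By the Jordan decomposition, every element of $J(C)$ is the difference of a pair in $R$. The restriction of the resulting function to $S$ therefore satisfies \eqref{e:goal}.

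\smallskip
\emph{Necessity.} We construct a preorder for which every representing family yields a test, and a Borel test if its members are Borel. Both remaining assertions then follow from Theorem~\ref{t:test}.

Let $p\in\{1,\infty\}$. Take $C$ and $\sigma_0$ from Lemma~\ref{l:encode}, for the Cantor system in the space $(0,1)$. Define $\varPhi\succeq\varPsi$ by $\kappa\,d\varPhi-\kappa\,d\varPsi\in C$. This preorder satisfies the dual independence axiom, and it is closed by the weak continuity of $J$. By \eqref{e:coord} and \eqref{e:Jbound}, every finite nonnegative measure on $(0,1)$ equals $\kappa\,d\varPhi$ for some $\varPhi\in\Q_p$ with $e(\varPhi)=0$. Hence $h_w/\kappa$ is a utility function whenever $w$ is a dual utility function. For some member of a representing family, it is nonnegative on $C$ and negative at $\sigma_0$. It thus detects the Cantor system.

Let $p=0$. Take the Cantor system on a set $K\subset(1/2,1)$, and let $t_n=2^{-n-1}$. Let $C$ be the convex cone of all $\varGamma\in\lin(\Q_0)$ such that
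\[
e(\varGamma)=\sum_{n,i}a_{ni},\qquad d\varGamma=\tau+\sum_ns_n\delta_{t_n},\qquad(a,\tau)\in\Ac,\qquad\sum_iia_{ni}\le s_n<\infty .
\]
Suppose $\varPhi_k\to\varPhi$, $\varPsi_k\to\varPsi$, and $\varPhi_k-\varPsi_k\in C$, with parameters $a^k,\tau^k,s^k$. The measures $d\varPhi_k+d\varPsi_k$ are uniformly bounded on each compact set. Hence $\|\tau^k\|$ and each $s^k_n$ are bounded in $k$, and \eqref{e:tight} follows from $\sum_{i>N}a^k_{ni}\le s^k_n/N$. By Lemma~\ref{l:compact}, all parameters converge along a subsequence. Fatou's lemma and vague convergence give $\varPhi-\varPsi\in C$. Thus $C$ defines a closed preorder.

The constant $1$ is not in $C$, because $d\varGamma=0$ forces $s=0$ and then $a=0$. A representing family therefore contains $w$ with $U_w\ge0$ on $C$ and $w(1)<0$. The restriction of $h_w$ to $K$ is a utility function. Moreover, $h_w(t_n)=0$ for large $n$, since $h_w$ is integrable against $\sum_ns_n\delta_{t_n}$ for arbitrary $s_n\ge0$. For such $n$ we get $n\la h_w,\xi\ra\ge-w(1)>0$ for all $\xi\in\bigcup_iX_{ni}$. Thus $h_w$ detects the Cantor system.
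\end{proof}

\begin{remark}
The use of the Krein--\v Smulian theorem in (i) follows \cite{DMO}. By Lemma~\ref{l:cont}, the converse of (i) holds as well: every family in $\W_p$ defines a closed preorder satisfying the dual independence axiom. Part (ii) rests on the classical fact that closed subspaces of $\ell_p$, $p<1$, need not be weakly closed.
\end{remark}

\subsection{Monotonicity}

A preorder on $\Q_\infty$ is \emph{monotonic} if $\varPhi\ge\varPsi$ implies $\varPhi\succeq\varPsi$.
\begin{theorem}
\label{t:dual-mono}
A preorder on $\Q_\infty$ is closed, monotonic, and satisfies the dual independence axiom if and only if it is represented by a family of nondecreasing dual utility functions.
\end{theorem}
\begin{proof}
A nondecreasing $w$ belongs to $\W_\infty$, and the Choquet integral $U_w$ is monotonic. This proves the ``if'' part. Conversely, by Lemma~\ref{l:dist-dual} and the Hahn--Banach theorem, the preorder is represented by the linear functionals $U$ that are nonnegative on its cone. Monotonicity gives $|U(\varPhi)-U(\varPsi)|\le U(1)\|\varPhi-\varPsi\|_\infty$. By Lemma~\ref{l:cont}, $U=U_w$, and $w(t)=U(\1_{(0,t]})$ is nondecreasing.
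\end{proof}

\section{Preferences Among Random Variables}
\label{s:rv}

Let $(\varOmega,\mathcal F,P)$ be a standard atomless probability space. A preorder is \emph{law invariant} if prospects with the same distribution are indifferent. Law invariant preorders on $S$-valued random variables correspond to preorders on $\Pc(S)$. Theorem~\ref{t:eu} thus applies to them, with lotteries and convergence in distribution. For real random variables, the dual independence axiom is the axiom of \S\ref{s:cones} restricted to comonotonic triples. We write $F_Z^{-1}$ for the quantile function of $Z$.

\begin{corollary}
Let $0\le p\le\infty$. Theorems~\ref{t:total} and~\ref{t:dual} hold for law invariant preorders on $\Lc_p(\varOmega,\mathcal F,P)$, with the functionals $Z\mapsto U_w(F_Z^{-1})$. Moreover, a real functional on this space is law invariant, additive on comonotonic pairs, and continuous if and only if it has this form with $w\in\W_p$.
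\end{corollary}
\begin{proof}
Let $Y$ be uniform on $(0,1)$. The map $\varPhi\mapsto\varPhi(Y)$ is continuous and has comonotonic values. The map $Z\mapsto F_Z^{-1}$ is positively homogeneous and additive on comonotonic pairs. It is continuous as well. For $p=\infty$ it is nonexpansive. For $p<\infty$, convergence in $\Lc_p$ gives almost everywhere convergence of the quantile functions and, if $p>0$, convergence of their $p$th absolute moments. The two maps therefore identify the closed law invariant preorders satisfying the dual independence axiom with the corresponding preorders on $\Q_p$. Finally, a continuous additive functional on $\Q_p$ is positively homogeneous, so Lemma~\ref{l:cont} gives the last assertion.
\end{proof}

For $p=\infty$, the last assertion extends the characterization in \cite{WWW}, where the functional is uniformly continuous and $w$ has bounded variation.

\section*{Appendix}
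\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

On $\M_+(\R)$ define $\rho(\mu,\nu)=\sup_I|\mu(I)-\nu(I)|$, where $I$ runs over all intervals, including single points. This metric describes uniform convergence of distribution functions. It is complete, and its balls are convex. On pairs of measures we use the larger of the two distances.

For countable $D\subset\R$, let $\R_D$ be the line with the topology generated by the usual open sets and the singletons $\{d\}$, $d\in D$. It is a Polish space with the usual Borel sets \cite[Lemmas 13.2, 13.3]{Kechris}. A function is continuous on $\R_D$ if and only if all its ordinary discontinuities lie in $D$.

\begin{lemma}
\label{l:RD}
Let $\mu_k,\mu\in\M_+(\R)$, and let $D\subset\R$ be countable.
\begin{enumerate}
\item If $\rho(\mu_k,\mu)\to0$, then $\mu_k\to\mu$ weakly on $\R_D$.
\item The converse holds if $D$ contains all atoms of $\mu$.
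\end{enumerate}
\end{lemma}
\begin{proof}
(i) Every open set $G\subset\R_D$ is a countable disjoint union of intervals. Fatou's lemma gives $\liminf_k\mu_k(G)\ge\mu(G)$. The total masses converge, so the portmanteau theorem applies.

(ii) The boundary of an interval $I$ in $\R_D$ consists of endpoints outside $D$, and is therefore $\mu$-null. Thus $\mu_k(I)\to\mu(I)$. Given $\eta>0$, partition $\R$ into finitely many points and open intervals, the latter of $\mu$-measure less than $\eta$. Every interval lies between two unions of these cells that differ by at most two open cells. Hence $\limsup_k\rho(\mu_k,\mu)\le2\eta$.
\end{proof}

The last lemma is a form of Corson's property (C) for spaces of functions with one-sided limits \cite{Corson,Pol}. We include a direct proof.

\begin{lemma}
\label{l:C}
Let $\Zc$ be a family of nonempty, convex, $\rho$-closed subsets of $\M_+(\R)^2$. Suppose every countable intersection of members of $\Zc$ contains a member of $\Zc$. Then all members of $\Zc$ have a common point.
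\end{lemma}
\begin{proof}
Call a set \emph{large} if it meets every member of $\Zc$. By the assumption, if a countable union is large, then so is one of its terms. We claim that for every $\eta>0$, every large convex set $W$ has a large convex subset of diameter at most $6\eta$.

For $z=(\mu,\nu)$, let $a(z)=(\mu\{t\},\nu\{t\})_{t\in\R}$. This is an affine map into the Hilbert space of square summable families. For $Z\in\Zc$, let $a_Z$ be the point of least norm in the closure of $a(W\cap Z)$. Its norm does not decrease when $Z$ shrinks. By the assumption, $\sup_Z\|a_Z\|$ is therefore attained at some $Z_0$. The point of least norm is unique, so $a_Z=a_{Z_0}$ for all members $Z\subset Z_0$. Consequently, the convex set $W'=\{z\in W:\|a(z)-a_{Z_0}\|<\eta\}$ is large.

Let $D$ consist of the rationals and the countable support of $a_{Z_0}$. If $\mu$ is a coordinate of a point of $W'$, then its atoms outside $D$ have mass less than $\eta$. By compactness of the extended line, a finite set $F\subset D$ exists such that each component of $\R\setminus F$ has $\mu$-measure less than $\eta$. Move the mass of each component to a rational point in it, and approximate all masses by rationals. This shows that $\mu$ is within $3\eta$ of a measure with finite support in $D$ and rational masses. Hence countably many balls of radius $3\eta$ cover $W'$. The intersection of $W'$ with one of them is large, which proves the claim.

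Starting from the whole space, we obtain a decreasing sequence of large convex sets with diameters tending to zero. By completeness, their closures shrink to a point. Each $Z\in\Zc$ is closed and meets all these sets, so it contains that point.
\end{proof}

\end{document}
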